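\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\At}{\mathcal A_\theta}
\newcommand{\As}{\mathcal A_\sigma}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill Q.E.D.\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\title{Constant curvature connections over non-commutative tori:
a short proof of the Astashkevich--Schwarz theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}.
Astashkevich and Schwarz showed that the $K$-theory classes of nonzero
modules with constant curvature connection over a non-commutative torus are
exactly the positive generalized quadratic exponents. We give a short proof,
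valid for every torus. Passing to a minimal sublattice turns such a class
into a volume element. The volume element is realized by a projection built
from partitions of unity on the line.

\section{Introduction.}

This paper is about finitely generated projective modules over a
non-commutative torus $\At$. Our aim is a simple proof of the criterion, due
to A.~Astashkevich and A.~Schwarz \cite{AS}, for a $K$-theory class to contain
a module with a connection of constant curvature. In gauge theory these
connections are the $1/2$ BPS fields \cite{CDS}. The statements are as
follows; the terms are defined below.

\begin{thm}\label{main}
Let $\theta$ be arbitrary. An element $\mu\in K_0(\At)$ is the class of a
nonzero projective module with a constant curvature connection if and only if
$\mu$ is a positive generalized quadratic exponent.
\end{thm}

\begin{thm}\label{irr}
If $\theta$ is irrational, then $E\mapsto[E]$ is a bijection from the
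isomorphism classes of nonzero projective modules admitting a constant
curvature connection onto the positive generalized quadratic exponents in
$K_0(\At)$.
\end{thm}

As in \cite{AS}, the second theorem follows from the first by Rieffel's
cancellation theorem \cite[\S7]{Rf}: if the matrix of $\theta$ has an
irrational entry, then projective modules with the same class are isomorphic.

For generic $\theta$, Theorem \ref{main} goes back to Konechny and Schwarz
\cite[Appendix D]{KS1}, who used Morita equivalence. The general proof in
\cite{AS} builds a module of functions on $\R^p\times\Z^q$ and tensors it with
a finite-dimensional representation of a rational torus. To find a
representation of the right dimension, it uses the normal form of integral
skew forms and a divisibility lemma. Projectivity, the class of the module and
the properties of the tensor product are all taken from \cite{Rf}. For
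non-degenerate curvature the divisibility argument is shortened in
\cite[\S3]{KS2}, but the other ingredients remain. They also underlie Li's
extension \cite{Li} of the Morita equivalence theorem to all $\theta$.

We replace the arithmetic by one minimality argument, after which no
finite-dimensional representation is needed. We replace the results quoted
from \cite{Rf} by one application of Parseval's identity, which gives
projectivity and the dimension together. The only theorem about
non-commutative tori used for Theorem \ref{main} is Elliott's description of
$K_0(\At)$, which is needed to state it.

Several ingredients are borrowed. Section \ref{real} is classical linear
algebra of pure spinors \cite{Ch}. The action and the connection on the
Schwartz space are those of Connes \cite{Co} and Rieffel \cite{Rf}. The
one-variable case of Lemma \ref{frame} is the ``painless'' expansion of
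Daubechies, Grossmann and Meyer \cite{DGM}, and the relation between such
expansions and projective modules is explained by Luef \cite{Lu}. Chakraborty
and Hua \cite{CH}, following Boca, also build projections two dimensions at a
time, under conditions on Pfaffian minors. Our use of a sublattice is modelled
on the description of simple semi-homogeneous bundles on abelian varieties as
direct images of line bundles under isogenies \cite{Mu}.

The rest of this section fixes the notation and outlines the argument.
Sections \ref{real} and \ref{integral} treat generalized quadratic exponents
over $\R$ and over $\Z$. Section \ref{proof} contains the construction of the
module.

\medskip
Let $L$ be a lattice in $V=\R^n$ and let $\theta\in\Lambda^2V^*$. The torus
$\At$ is the universal $C^*$-algebra on unitaries $U_l$, $l\in L$, with
\[
U_lU_m=e^{\pi i\theta(l,m)}U_{l+m}.
\]
The sums $\sum c_lU_l$ with rapidly decreasing coefficients form the smooth
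algebra $\At^\infty$. It has the faithful trace $\tr\sum c_lU_l=c_0$ and the
derivations $\delta_\xi U_l=2\pi i\,\xi(l)U_l$, $\xi\in V^*$.

We identify a projective module with its smooth part. Up to isomorphism this
is a right module $E=P(\At^\infty)^r$, where $P=P^*=P^2$ is a matrix over
$\At^\infty$, with the inner product $\langle f,h\rangle=\sum f_i^*h_i$. Its
dimension $d_E=\sum\tr P_{ii}$ is positive unless $E=0$. A (Hermitian)
connection is a family of linear operators $\nabla_\xi$ on $E$, linear in
$\xi\in V^*$, such that
\[
\nabla_\xi(fc)=(\nabla_\xi f)c+f\,\delta_\xi c,\qquad
\delta_\xi\langle f,h\rangle
=\langle\nabla_\xi f,h\rangle+\langle f,\nabla_\xi h\rangle .
\]
It has constant curvature $2\pi i\omega$, where $\omega\in\Lambda^2V$, if
$[\nabla_\xi,\nabla_\eta]=2\pi i\,\omega(\xi,\eta)$ for all $\xi,\eta$. The
Chern character $\ch(E)\in\Lambda V$ is the trace of $e^{F/2\pi i}$, where $F$
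is the curvature of any connection \cite{Co}. For constant curvature it is
\begin{equation}\label{ch}
\ch(E)=d_E\,e^{\omega}.
\end{equation}

Let $\iota(\xi)$ be the contraction of $\Lambda V$ with $\xi\in V^*$. Our sign
conventions are $(\xi\wedge\eta)(v,w)=\xi(v)\eta(w)-\xi(w)\eta(v)$, similarly
for bivectors, and $\iota(\xi\wedge\eta)=\iota(\xi)\iota(\eta)$. Elliott's
theorem \cite{El} says that the formula
\begin{equation}\label{ell}
[E]=e^{-\iota(\theta)}\ch(E)
\end{equation}
identifies $K_0(\At)$ with $\Lambda^{even}L$. Elements of $\Lambda L$ are
called integral. A class $\mu$ is positive if the constant term of
$e^{\iota(\theta)}\mu$ is positive.

Given a positive generalized quadratic exponent $\mu\in K_0(\At)$, we proceed
in three steps.

First, we find a subgroup $M\subset L$ and a form $\tau$, integral on $M$,
such that $e^{-\iota(\tau)}\mu$ is an integer multiple of the volume element
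of $M$.

Second, we realize this volume element, up to sign, by a module over the
torus $\As$ defined by $M$ and $\sigma=\theta+\tau$.

Third, since $\tau$ is integral on $M$, the algebra $\As^\infty$ lies in
$\At^\infty$, and we extend scalars.

\section{Real generalized quadratic exponents.}\label{real}

Give $V\oplus V^*$ the symmetric form
$(v+\xi,\,w+\eta)\mapsto\xi(w)+\eta(v)$, and let it act on $\Lambda V$ by
$\rho(v+\xi)\mu=v\wedge\mu+\iota(\xi)\mu$.

\begin{defi}
A generalized quadratic exponent is an element $\mu\in\Lambda V$ such that
$\rho(U)\mu=0$ for some maximal isotropic subspace $U\subset V\oplus V^*$.
\end{defi}

For $\tau\in\Lambda^2V^*$, the map $B_\tau(v+\xi)=v+\xi+\tau(\cdot,v)$ is an
isometry of $V\oplus V^*$. We have
$[\iota(\tau),\rho(v)]=\iota(\tau(\cdot,v))$, as one checks for
$\tau=\xi\wedge\eta$. Since $\iota(\tau)$ commutes with all contractions,
\begin{equation}\label{conj}
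e^{\iota(\tau)}\rho(x)=\rho(B_\tau x)\,e^{\iota(\tau)},
\qquad x\in V\oplus V^*.
\end{equation}
In particular, $e^{\iota(\tau)}$ preserves the set of generalized quadratic
exponents.

\begin{prop}\label{realform}
A nonzero generalized quadratic exponent has the form
$\mu=e^{\iota(\tau)}\nu$, where $\tau\in\Lambda^2V^*$ and $\nu$ spans
$\Lambda^kW$ for a $k$-dimensional subspace $W\subset V$. Moreover,
\begin{equation}\label{ann}
\iota(\tau(\cdot,v))\mu=-v\wedge\mu\qquad\text{for all }v\in W.
\end{equation}
\end{prop}

\begin{pf}
Let $W$ be the projection of $U$ to $V$. If $v+\xi$ and $w+\eta$ lie in $U$,
then $\xi(w)=-\eta(v)$. This number therefore depends only on $w$ and $v$, and
it defines a skew form $\tau(w,v)$ on $W$. Extend $\tau$ to a skew form on
$V$. Then $B_{-\tau}U$ lies in the isotropic subspace $W\oplus W^\perp$, and
by maximality the two are equal. By (\ref{conj}), this subspace annihilates
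$\nu=e^{-\iota(\tau)}\mu$. Since $W^\perp$ annihilates $\nu$, we have
$\nu\in\Lambda W$. Since $W$ does too, $\nu\in\Lambda^kW$. Applying
$e^{\iota(\tau)}$ to $\rho(v)\nu=0$ gives (\ref{ann}).
\end{pf}

\section{Integral generalized quadratic exponents and sublattices.}
\label{integral}

When $\mu$ is integral, the form $\tau$ may still have denominators on
$L\cap W$. They disappear when the lattice is made as small as $\mu$ allows.

\begin{prop}\label{intform}
Let $\mu\in\Lambda L$ be a nonzero generalized quadratic exponent, with $W$
and $\tau$ as above. There are a subgroup $M\subset L\cap W$ with basis
$e_1,\dots,e_k$ and an integer $N\ne0$ such that
\[
\mu=N\,e^{\iota(\tau)}(e_1\wedge\dots\wedge e_k),
\qquad \tau(M,M)\subset\Z .
\]
\end{prop}

\begin{pf}
The top component of $\mu$ is $\nu$, so $\nu$ is integral and the subspace
$W=\{v: v\wedge\nu=0\}$ is rational. Thus $L\cap W$ has rank $k$. It is a
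direct summand of $L$, so $\mu\in\Lambda L\cap\Lambda W=\Lambda(L\cap W)$.

Consider all subgroups $M\subset L\cap W$ of rank $k$ with $\mu\in\Lambda M$.
In a basis of such a subgroup, $\nu=N\,e_1\wedge\dots\wedge e_k$ with $N$ a
nonzero integer. Choose $M$ with $|N|$ minimal.

Let $v\in M$ and $\xi=\tau(\cdot,v)$. We must show that $\xi(M)\subset\Z$. By
(\ref{ann}),
\[
\iota(\xi)\mu\in\Lambda M .
\]
In degree $k-1$ this says that $N\xi(M)\subset\Z$. So $\xi|_M$ is a rational
multiple of a primitive integral functional, and we can choose the basis of
$M$ so that
\[
\xi(e_1)=r/s,\qquad \xi(e_2)=\dots=\xi(e_k)=0,
\]
with $r,s$ coprime and $s\ge1$. Write $\mu=\mu'+e_1\wedge\mu''$, where $\mu'$
and $\mu''$ involve only $e_2,\dots,e_k$. Since $\iota(\xi)\mu=(r/s)\mu''$
lies in $\Lambda M$, all coefficients of $\mu''$ are divisible by $s$. Hence
$\mu\in\Lambda M'$, where $M'$ has the basis $se_1,e_2,\dots,e_k$. Passing
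from $M$ to $M'$ replaces $N$ by $N/s$, so $s=1$ by minimality.
\end{pf}

\section{Proof of Theorem \ref{main}.}\label{proof}

Suppose that $E\ne0$ has a connection of constant curvature $2\pi i\omega$.
Since $\iota(\xi)e^\omega=(\iota(\xi)\omega)\wedge e^\omega$, the element
$\ch(E)=d_Ee^\omega$ is annihilated by the maximal isotropic subspace
$\{\xi-\iota(\xi)\omega:\xi\in V^*\}$. By (\ref{ell}) and (\ref{conj}), the
class $[E]$ is a generalized quadratic exponent. It is positive because
$d_E>0$. It remains to prove the converse.

\subsection{Construction of a module with a given class.}

Let $\mu\in K_0(\At)$ be a positive generalized quadratic exponent. Take $M$,
$\tau$, $N$ and $e_1,\dots,e_k$ from Proposition \ref{intform}, and let
$\sigma$ be the restriction of $\theta+\tau$ to $W$. Then
\begin{equation}\label{target}
e^{\iota(\theta)}\mu=N\,e^{\iota(\sigma)}(e_1\wedge\dots\wedge e_k).
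\end{equation}
The constant term is nonzero, so $k=2p$ is even and $\sigma^p\neq0$. That is,
$\sigma$ is non-degenerate. If $p=0$, then $\mu=N>0$, and the free module of
rank $N$ with $\nabla=\delta$ will do. Assume from now on that $p>0$.

\subsubsection{Construction of triangular coordinates.}

We apply the Gram--Schmidt process to $\sigma$. Renumber the $e_i$ so that
$t_1=\sigma(e_1,e_2)>0$; this can only change the sign of $N$. Put
$u_1=e_1/t_1$ and $w_1=e_2$. Project $e_3,\dots,e_{2p}$ along the plane
spanned by $u_1,w_1$ to its $\sigma$-orthogonal complement, and repeat there.
We obtain numbers $t_j>0$ and a basis $u_1,w_1,\dots,u_p,w_p$ of $W$, with
dual basis $a_1,b_1,\dots,a_p,b_p$, such that $\sigma=\sum a_j\wedge b_j$ and
\[
e_{2j-1}\equiv t_ju_j,\qquad e_{2j}\equiv w_j
\qquad\text{modulo the span of the }u_i,w_i\text{ with }i<j .
\]
Put $d=t_1\cdots t_p$. Then
\begin{equation}\label{vol}
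e_1\wedge\dots\wedge e_{2p}
=\pm\, d\;w_1\wedge u_1\wedge\dots\wedge w_p\wedge u_p .
\end{equation}
Also, for $l=\sum l_ie_i\in M$,
\begin{equation}\label{tri}
a_j(l)=t_jl_{2j-1}+\cdots,\qquad b_j(l)=l_{2j}+\cdots,
\end{equation}
where the omitted terms involve only the $l_i$ with $i>2j$.

\subsubsection{Construction of an $\As$-module with connection.}

Let $\As$ be the torus defined by $M$ and $\sigma$, with generators $T_l$,
$l\in M$. Let $S$ be the Schwartz space of $\R^p$, and write
$(f,h)=\int\bar fh$. With $a=(a_1,\dots,a_p)$ and $b=(b_1,\dots,b_p)$, put
\[
(fT_l)(z)=e^{2\pi i\,b(l)\cdot(z-a(l)/2)}f(z-a(l)),\qquad
\langle f,h\rangle=\sum_{l\in M}(fT_l,h)\,T_l .
\]
The operators $T_l$ are unitary, and substitution gives
$(fT_l)T_m=e^{\pi i\sigma(l,m)}fT_{l+m}$. Each Schwartz seminorm of $fT_l$
grows at most polynomially in $l$, so $S$ is a right $\As^\infty$-module.

Up to a phase, $(fT_l,h)$ is the value at $(a(l),b(l))$ of the Fourier
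transform in $z$ of the Schwartz function
$(y,z)\mapsto\overline{f(z-y)}h(z)$. Hence
$\langle f,h\rangle\in\As^\infty$. The substitutions $l\mapsto-l$ and
$l\mapsto l+m$ in the sum give $\langle f,h\rangle^*=\langle h,f\rangle$ and
$\langle f,hT_m\rangle=\langle f,h\rangle T_m$. Thus $\langle f,h\rangle$ is
$\As^\infty$-linear in $h$.

Define $\nabla_\xi$, linearly in $\xi\in W^*$, by
\[
\nabla_{a_j}=2\pi i\,z_j,\qquad \nabla_{b_j}=\partial/\partial z_j .
\]
Then $\nabla_\xi(fT_l)=(\nabla_\xi f)T_l+2\pi i\,\xi(l)fT_l$, which is the
Leibniz rule. Since $\nabla_\xi$ is skew-symmetric for $(\cdot,\cdot)$, it
follows that
\[
((\nabla_\xi f)T_l,h)+(fT_l,\nabla_\xi h)=2\pi i\,\xi(l)\,(fT_l,h),
\]
which is compatibility with $\langle\cdot,\cdot\rangle$. Finally,
$[\nabla_{b_j},\nabla_{a_j}]=2\pi i$ and all other pairs commute. So the
curvature is constant and equals $2\pi i\omega$, where
\[
\omega=\sum_j w_j\wedge u_j .
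\]

\subsubsection{Construction of a projection.}

\begin{lem}\label{frame}
There are $g_1,\dots,g_r\in S$ such that $\sum_i(g_i,g_i)=d$ and
\begin{equation}\label{rec}
f=\sum_i g_i\langle g_i,f\rangle\qquad\text{for all }f\in S .
\end{equation}
\end{lem}

\begin{pf}
We start with one variable. Given $t>0$, take finitely many real smooth
functions $\phi$ on $\R$, each supported in an interval of length $1$, with no
common zero on $[0,t]$. Divide them by the square root of the positive
periodic function $\sum_\phi\sum_{m\in\Z}\phi(z-mt)^2$. We get a finite family
$\Phi_t$ with
\[
\sum_{\phi\in\Phi_t}\sum_{m\in\Z}\phi(z-mt)^2=1,\qquad
\sum_{\phi\in\Phi_t}(\phi,\phi)=t .
\]
The second equality is the integral of the first over $[0,t]$.

For $x,y\in\R$, let $R(\phi;x,y)$ be the positive operator
$f\mapsto(\psi,f)\psi$ on $L^2(\R)$, where $\psi(z)=e^{2\pi iyz}\phi(z-x)$.
The functions $e^{2\pi iyz}$, $y\in y_0+\Z$, form an orthonormal basis on
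every interval of length $1$. By Parseval's identity,
$\sum_{y\in y_0+\Z}R(\phi;x,y)$ is therefore multiplication by $\phi(z-x)^2$.
Hence, for all real $x_0$ and $y_0$,
\begin{equation}\label{one}
\sum_{\phi\in\Phi_t}\ \sum_{x\in x_0+t\Z}\ \sum_{y\in y_0+\Z}R(\phi;x,y)=1
\end{equation}
in the strong operator topology.

Now let the $g_i$ be all the products $\phi_1(z_1)\cdots\phi_p(z_p)$ with
$\phi_j\in\Phi_{t_j}$. Then $\sum(g_i,g_i)=t_1\cdots t_p=d$. The right side of
(\ref{rec}) is $\sum_{i,l}(g_iT_l,f)\,g_iT_l$, which is the result of applying
to $f$ the operator
\[
\sum_{\phi_1,\dots,\phi_p}\ \sum_{l\in M}\
R\big(\phi_1;a_1(l),b_1(l)\big)\otimes\dots\otimes
R\big(\phi_p;a_p(l),b_p(l)\big).
\]
All terms are positive, so we may sum in any order. By (\ref{tri}), the
indices $\phi_1,l_1,l_2$ occur only in the first factor. By (\ref{one}),
summing over them replaces that factor by $1$, whatever the other indices are.
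After this, $\phi_2,l_3,l_4$ occur only in the second factor, and we sum over
them in the same way. After $p$ steps we reach the identity operator.
\end{pf}

Consider the module maps
\[
J:S\to(\As^\infty)^r,\quad Jf=(\langle g_i,f\rangle)_i,\qquad
K:(\As^\infty)^r\to S,\quad Kc=\sum g_ic_i .
\]
By (\ref{rec}), $KJ=1$. So the self-adjoint matrix
$P=JK=(\langle g_i,g_j\rangle)$ is a projection, and $J$ is an isomorphism of
$S$ onto $P(\As^\infty)^r$. It preserves inner products, because (\ref{rec})
gives $\langle f,h\rangle=\sum\langle g_i,f\rangle^*\langle g_i,h\rangle$.
Thus $S$ is a projective module of dimension
$\sum\tr P_{ii}=\sum(g_i,g_i)=d$.

\subsubsection{Construction of the $\At$-module $E$.}

Since $\tau$ is integral on $M$, we can define the signs
$\varepsilon(l)=(-1)^{\sum_{i<j}l_il_j\tau(e_i,e_j)}$ for $l\in M$. They
satisfy $\varepsilon(l)\varepsilon(m)=e^{\pi i\tau(l,m)}\varepsilon(l+m)$.
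Hence $T_l\mapsto\varepsilon(l)U_l$ identifies $\As^\infty$ with a unital
$*$-subalgebra of $\At^\infty$. The traces agree, and $\delta_\xi$ restricts
to $\delta_{\xi|W}$. Put
\[
E_0=S\otimes_{\As^\infty}\At^\infty\cong P(\At^\infty)^r .
\]
This is a projective module of dimension $d$, with inner product
$\langle f\otimes c,h\otimes c'\rangle=c^*\langle f,h\rangle c'$. For
$\xi\in V^*$ put
\[
\nabla_\xi(f\otimes c)=(\nabla_{\xi|W}f)\otimes c+f\otimes\delta_\xi c .
\]
This is well defined by the Leibniz rule on $S$, and it is a Hermitian
connection because the connection on $S$ is one. The $\delta_\xi$ commute, so
its curvature is again $2\pi i\omega$, with
$\omega\in\Lambda^2W\subset\Lambda^2V$.

We have $e^{\iota(\sigma)}=\prod_j(1+\iota(a_j)\iota(b_j))$ and
$\iota(a_j)\iota(b_j)(w_j\wedge u_j)=1$. Therefore (\ref{ch}) and (\ref{vol})
give
\[
\ch(E_0)=d\prod_j(1+w_j\wedge u_j)
=d\,e^{\iota(\sigma)}\prod_j(w_j\wedge u_j)
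=\pm\,e^{\iota(\sigma)}(e_1\wedge\dots\wedge e_{2p}).
\]
Let $E$ be the direct sum of $|N|$ copies of $E_0$. It has a connection of
constant curvature $2\pi i\omega$, and $\ch(E)=\pm e^{\iota(\theta)}\mu$ by
(\ref{target}). Both $\ch(E)$ and $e^{\iota(\theta)}\mu$ have positive
constant term, so the sign is plus. By (\ref{ell}), $[E]=\mu$, and Theorem
\ref{main} is proved. \hfill Q.E.D.

\end{document}
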